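# Unstable close-packed facets and the global minima of large zinc and cadmium clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical searches indicate that Gupta zinc and cadmium clusters avoid the usual icosahedral, decahedral and close-packed forms up to 125 atoms, but ordinary close packing has been expected to return at large sizes. Here it is proved that an unreconstructed close-packed facet of either crystal is mechanically unstable, for any stacking sequence and after relaxation of the layer spacings. Combined with a bound on strained crystals, this excludes the usual forms as global minima at all sufficiently large sizes. A lower bound on the energy is also obtained for every size. It fixes the limiting energy per atom to within 0.9% for zinc and 0.4% for cadmium.

## I. INTRODUCTION

Most model metal clusters adopt icosahedral, decahedral or close-packed structures. The Gupta potentials [1] fitted to zinc and cadmium by Cleri and Rosato [2] are notable exceptions. Michaelian *et al.* [3] found disordered structures to be lowest in energy at five sizes up to $N=147$, and found several of the ordered competitors to be unstable. Soler *et al.* [4] had linked such behaviour to the contraction of the surface by many-body forces.

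Doye [5] then located putative global minima for all $N\le125$. None has one of the usual forms, and many are distorted oblate Marks decahedra. He proposed a continuing series of decahedral magic numbers, and expected the hexagonal close-packed (hcp) structure to take over eventually.

Later studies of these metals have concentrated on density-functional structures of small clusters [6,7]. Rigorous results remain scarce. Necessary conditions for optimality are known for many-body potentials [8], and global optimality has recently been proved for Lennard-Jones clusters of up to seven atoms [9,10]. For the zinc and cadmium potentials I know of no lower bound on the energy, and of no result on the structure of large global minima.

Both questions are addressed here, with the same parameters as Ref. [5] and no cutoff. The main result carries the absence of the usual forms to arbitrarily large $N$, where it also applies to the hcp crystal with its ordinary basal facets. Oscillatory layer relaxations [11] and reconstructions driven by surface stress [12] are familiar in other metals. The present mechanism involves both, and is tied to the smallness of $p-2q$.

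No simulations are used. The numbers below are evaluations of explicit formulae, and bounds are rounded in the safe direction.

## II. METHODS

### A. Potential

Lengths are in units of $r_0$. With $k=2q$, $\alpha=p/2q=1+\epsilon$ and $W(r)=e^{-k(r-1)}$, the energy is

$$E=\sum_i\Big[A\sum_{j\ne i}W(r_{ij})^\alpha-\xi\sqrt{\rho_i}\Big],\qquad \rho_i=\sum_{j\ne i}W(r_{ij}).\tag{1}$$

TABLE I. Parameters.

| | $p$ | $q$ | $A$/eV | $\xi$/eV | $\epsilon$ |
|---|---|---|---|---|---|
| Zn | 9.689 | 4.602 | 0.1477 | 0.8900 | 0.05269 |
| Cd | 10.612 | 5.206 | 0.1420 | 0.8117 | 0.01921 |

Define

$$\ell_i=\frac{\xi}{2A\sqrt{\rho_i}},\qquad \ell_{ij}=\frac{\ell_i+\ell_j}{2},\qquad \tau(r)=\alpha W(r)^\epsilon ,$$

and assign to each pair a tension and a stiffness,

$$T_{ij}=\frac{W(\ell_{ij}-\tau)}{kr_{ij}},\qquad S_{ij}=W(\alpha\tau-\ell_{ij}).\tag{2}$$

Then $\partial E/\partial r_{ij}=2Ak^2r_{ij}T_{ij}$. If each atom moves with constant velocity $\mathbf v_i$, a second differentiation gives

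$$\frac{\ddot E}{2Ak^2}=\sum_{i<j}\big(S_{ij}v_\parallel^2+T_{ij}v_\perp^2\big)+\sum_i\frac{\ell_i\dot\rho_i^{\,2}}{4k^2\rho_i},\tag{3}$$

where $v_\parallel$ and $v_\perp$ are the components of $\mathbf v_i-\mathbf v_j$ along and across the bond.

For any $\ell>0$,

$$-\xi\sqrt\rho\ \ge\ -A\ell\rho-\frac{\xi^2}{4A\ell},\tag{4}$$

with equality at $\ell=\xi/(2A\sqrt\rho)$. Thus the effective pair potential [13] $\psi=2A(W^\alpha-\ell W)$ bounds $E$ from below, up to a constant per atom.

### B. Global optimization

A search is replaced here by conditions that every global minimum must satisfy. The first is a bound on the local density.

*There is an $M$, independent of $N$, such that no unit cube contains more than $M$ atoms of a global minimum.*

Divide space into unit cubes, and let atom $i$ lie in the fullest one, which holds $n$ atoms. Moving $i$ to infinity cannot lower the energy, so

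$$2A\sum_jW_{ij}^\alpha\le\xi\sqrt{\rho_i}+\xi\sum_j\frac{W_{ij}}{\sqrt{\rho_j}}.$$

Let $c$ and $C$ denote positive constants. The left side is at least $c(n-1)$, and $\rho_i\le Cn$. An atom in a cube holding $m\ge2$ atoms has $\rho_j\ge c(m-1)$, while $\rho_j\ge W_{ij}$ always. A cube at distance $D$ therefore contributes at most $C\sqrt n\,e^{-kD/2}$ to the last sum. Hence $n-1\le C\sqrt n$, and $n$ is bounded.

Let $Y$ be an infinite configuration with a marked atom. A cluster *contains an $(R,\delta)$-copy* of $Y$ if, after a rigid motion, each atom of either configuration within $R$ of the mark lies within $\delta$ of exactly one atom of the other. A sequence of clusters *approaches* $Y$ if it contains copies with $R\to\infty$ and $\delta\to0$.

With at most $M$ atoms per unit cube, the influence of distant atoms decays exponentially, uniformly in $N$. Along such a sequence, therefore, the forces converge to those of $Y$. So does Eq. (3) whenever only finitely many atoms move.

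## III. GLOBAL MINIMA

### Energies

**Theorem 1.** *Every configuration of $N\ge2$ atoms satisfies*

$$E\ge-N\,e_*\,[\min(N-1,\,15.3)]^{\gamma},\qquad \gamma=\frac{\epsilon}{2\alpha-1},\tag{5}$$

*where $e_*=(2\alpha-1)A(\xi/2\alpha A)^{2\alpha/(2\alpha-1)}$ is 1.20979 eV for Zn and 1.11615 eV for Cd.*

Given $z>0$, define $w$ by $w^{\alpha-1/2}=\xi/(2\alpha A\sqrt z)$, and put $u_{ij}=W(r_{ij})/w$. Completing the square in Eq. (1) gives

$$\frac{E}{Aw^\alpha}=-N\alpha z-\epsilon\sum_{i\ne j}g(u_{ij})+\alpha\sum_i\big(\sqrt{\rho_i/w}-\sqrt z\big)^2,$$

where $g(u)=(\alpha u-u^\alpha)/\epsilon\le u(1-\ln u)\le1$. Consequently $\sum_{i\neq j}g\le Nz$ implies $E\ge-Ne_*z^\gamma$. This settles $z=N-1$.

For $z=15.3$, write $u=e^{-\kappa(d-1)}$, where $d$ is a rescaled distance and $\kappa=k-\ln w$ equals 9.77 (Zn) or 11.05 (Cd). In both cases

$$g\le\hat g(d)=(1+x)e^{-x},\qquad x=9.7(d-1).$$

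I use the classical comparison with a function whose Fourier transform has a definite sign [14]. With $t=3.9d^2$, let $f=f_1+f_2$, where

$$f_1=\frac{(t^3-\frac12t^2+\frac54t-\frac{105}8)e^{-t}}{0.865},\qquad f_2=0.038\,(2d-3)e^{-2d}.$$

At wavenumber $\nu$, the three-dimensional transforms of $f_1$ and $f_2$ are negative multiples of $y(y-5)^2e^{-y}$, with $y=\nu^2/15.6$, and of $\nu^2/(4+\nu^2)^3$. Hence $\sum_{i\ne j}f(d_{ij})\le-Nf(0)<15.3N$. It remains to check that $f\ge\hat g$.

On $[0,0.7]$, $[0.7,0.78]$ and $[0.78,0.89]$, $f$ exceeds $-15.3$, $-1$ and $-0.02$, while $\hat g$ is below $-35$, $-9$ and $-0.19$, respectively. For $d\ge2$, $f_1>0$, and $f_2/\hat g$ increases from a value above one.

On $[0.89,2]$, $f_2\ge-0.01f_1$. Here $\ln f_1$ is concave in $d$. To see this, factor the cubic as $(t-2.348)(t^2+1.848t+5.59)$, to the accuracy shown. The linear factor is log-concave, and so is the quadratic factor times $e^{-t}$ once $t>2.9$.

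For every $s>0$, $\hat g\le e^{L_s}$, where $L_s=\ln s+(1+x)(1/s-1)$ is linear in $d$. It therefore suffices to compare $\ln(0.99f_1)$ with $L_s$ at the ends of the five intervals in Table II. This proves Theorem 1.

TABLE II. Values at the ends of each interval.

| interval | $s$ | $\ln(0.99f_1)\ge$ | $L_s\le$ |
|---|---|---|---|
| 0.89, 0.98 | 0.8 | −0.217, 0.002 | −0.239, −0.021 |
| 0.98, 1.01 | 1 | 0.002, 0.004 | 0, 0 |
| 1.01, 1.1 | 1.2 | 0.004, −0.122 | 0, −0.146 |
| 1.1, 1.7 | 3.5 | −0.122, −3.92 | −0.154, −4.31 |
| 1.7, 2 | 10 | −3.92, −7.26 | −4.70, −7.32 |

Equation (5) is attained for $N\le4$. It also shows that no energy tabulated in Ref. [5] can be lowered by more than 4.7% for Zn or 1.9% for Cd.

The minimum energy per atom has a limit $e_\infty$, by subadditivity. Using the crystals below as trial structures,

$$-1.3778\le e_\infty^{\rm Zn}\le-1.3655,\qquad -1.1740\le e_\infty^{\rm Cd}\le-1.1694\quad({\rm eV}).$$

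### Strained crystals

Let $a$ be the nearest-neighbour distance within a close-packed layer, and $r$ that between adjacent layers. Consider two families:

1. hcp or face-centred-cubic (fcc) stacking with $a,r\in[1.00,1.08]$.
2. The equilibrium fcc crystal under a homogeneous deformation with principal strains of at most 3%.

*For each family and stacking, the energy per atom has a unique minimum. At this minimum $a\in I$, where*

$$I_{\rm Zn}=[1.0377,\,1.0383],\qquad I_{\rm Cd}=[1.039,\,1.040].$$

The cubic crystal is stationary when $\sum_j r_jW(r_j)[\ell-\tau(r_j)]=0$. For Zn this gives $a=1.03796$, $\ell=1.0298$ and $-1.3656$ eV per atom. For Cd it gives $a=1.0395$, $\ell=1.0103$ and $-1.1694$ eV per atom.

All squared distances are linear in the parameters of a family, namely $(a^2,r^2)$ or the metric tensor. In units of $2Ak^2$, the second derivative of $\psi$ with respect to a squared distance $r_j^2$ is $(S-T)/4r_j^2$. It is positive for nearest neighbours and negative for the other shells.

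For each shell, $\sum(\delta r_j^2)^2$ is at most a fixed multiple of the same sum over the nearest neighbours:

- In family 1 the multiples are 2 and 18 for the next two shells within the same and adjacent layers. Two layers away they are 6 and 33 for the first two hcp shells, and 17 for the first fcc shell.
- In family 2 they are 8, 18 and 16 for the second, third and fourth shells.

Evaluating each curvature at its least favourable distance gives Table III, which allows $10^{-4}$ (Zn) or $2\times10^{-5}$ (Cd) for the remaining shells.

TABLE III. Curvatures in units of $10^{-3}$.

| | Zn, 1 | Cd, 1 | Zn, 2 | Cd, 2 |
|---|---|---|---|---|
| nearest neighbours, at least | 3.5 | 1.0 | 4.6 | 1.3 |
| loss from other shells, at most | 2.3 | 0.5 | 3.4 | 0.9 |

The pair energy is thus strictly convex on each family. By Eq. (4), a stationary point with the above $\ell$ is the unique minimum of the full energy.

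To locate the hcp stationary point, start from the fcc spacings. The two lattice sums differ only from the second layer onwards. In the variables $(a^2,r^2)$ and in units of $Ak^2$, the gradient of the hcp energy per atom is smaller than $2\times10^{-5}$ (Zn) or $10^{-5}$ (Cd). Its Hessian in the neighbourhood exceeds 0.045 or 0.015.

The hcp stationary point therefore differs in $a$ by less than $2.2\times10^{-4}$ (Zn) or $3.3\times10^{-4}$ (Cd), and so lies in $I$. The accompanying change in $\ell$ is too small to affect Table III. The equilibrium axial ratio is nearly ideal, unlike the experimental one imposed in the fit.

### Facets

A *half-crystal* is a stack of triangular layers $n=1,2,\dots$ with lattice constant $a$, and with vacuum above layer 1. Each layer lies over hollow sites of the next, in any stacking sequence. The gaps $h_n$ are arbitrary, subject to

$$0.77\le h_n\le0.93,\qquad h_n+h_{n+1}\ge1.61.\tag{6}$$

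The bulk gap is about 0.85, so each gap may relax by about 9% in either direction, and two consecutive gaps may together contract by 5%. The marked atom is taken in layer 1.

**Theorem 2.** *For Zn and Cd, every half-crystal with $a\in I$ either has nonzero forces, or admits a motion of finitely many atoms with $\ddot E<0$. Consequently, for each $M$ there are $R$ and $\delta$ such that no local minimum of any size, with at most $M$ atoms per unit cube, contains an $(R,\delta)$-copy of such a half-crystal.*

Assume that the forces vanish. The proof shows first that the top layer must remain short of density, and then that this shortage makes it unstable.

*Layer equations.* Put $r_n=(h_n^2+a^2/3)^{1/2}$. Across gap $n$, an atom has 3, 3 and 6 neighbours at distances $r=r_n$, $r'=(r^2+a^2)^{1/2}$ and $r''=(r^2+2a^2)^{1/2}$. Define

$$G(r)=3W(r)+3W(r')+6W(r''),$$

and let $F(r)$ be the mean of $\tau$ over these twelve neighbours, with weights $W(r_j)/r_j$.

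Both $G$ and $F$ decrease with $r$. For $F=\alpha\sum(W^\alpha/r_j)/\sum(W/r_j)$, note that a term $W^c/r_j$ decays with $r$ at the relative rate $(ck+1/r_j)r/r_j$. The numerator has the larger $c$, and is also weighted more towards short distances, where this rate is greatest.

Write $G_n=G(r_n)$ and $G_0=0$, and let $P$ be the density that an atom receives from its own layer. Then

$$\rho_n=P+G_{n-1}+G_n+\eta_n,\qquad 0\le\eta_1\le\eta,\quad 0\le\eta_n\le2\eta,\tag{7}$$

with $\eta=0.0051$. Indeed, the largest omitted contribution from one side occurs for Zn with an eclipsed layer at distance 1.61. It is $W(1.61)+6W(1.915)=0.00497$, plus less than $10^{-4}$ from all other atoms.

The ranges of $a$ and $h_n$ give:

| | $P$ | $G_n$ | lower bound on $\ell_n$ |
|---|---|---|---|
| Zn | 4.2216 to 4.2451 | 1.154 to 3.821 | 0.87 |
| Cd | 3.956 to 4.000 | 0.99 to 3.89 | 0.83 |

For both metals $\ell_1<1.30$, and $\ell_n<1.18$ for $n\ge2$.

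The total normal force across each gap vanishes. In units of $2Ak$, the twelve listed bonds contribute $D_n[\ell_{n,n+1}-F(r_n)]$, where $D_n=h_n\sum W(r_j)/r_j>0.783\,G_n$.

Each omitted bond contributes at most $W(1.24-\tau)$. The same shells as above sum to less than 0.0025 for $n=1$, and less than 0.005 otherwise. Hence

$$\tfrac12(\ell_n+\ell_{n+1})=F(r_n)-\theta_n,\qquad \theta_1\le\frac{0.0032}{G_1},\quad\theta_n\le\frac{0.0064}{G_n}.\tag{8}$$

For Zn, $\theta_n\ge0$ as well, because $\tau(1.61)<0.87$.

*The top layer is short of density.* I claim that

$$\rho_1<7.425\ \ ({\rm Zn}),\qquad\rho_1<7.5\ \ ({\rm Cd}).\tag{9}$$

Suppose otherwise. Equation (7) bounds $G_1$ from below, and hence $F(r_1)$. Equation (8) then bounds $\ell_2$ from below and $\rho_2$ from above, and Eq. (7) bounds $G_2$ from above. Repeating these steps gives the alternating bounds of Table IV.

The upper limit $P_+$ of $P$ can be used in every row. This is because the odd rows really bound $P+G_n$ from below, by $P_+$ plus the tabulated value of $G_n$, and this sum is what the next row requires.

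TABLE IV. Consequences of denying Eq. (9), valid for all $a\in I$.

| | $n$ | $\ell_n$ | $\rho_n$ | $G_n$ | $r_n$ | $F(r_n)$ | $\theta_n$ |
|---|---|---|---|---|---|---|---|
| Zn | 1 | ≤1.10569 | ≥7.425 | ≥3.1748 | ≤0.9959 | ≥1.05212 | ≤0.00101 |
| | 2 | ≥0.99653 | ≤9.1407 | ≤1.7208 | ≥1.0627 | ≤1.01809 | ≥0 |
| | 3 | ≤1.03965 | ≥8.3981 | ≥2.4220 | ≤1.0255 | ≥1.03690 | ≤0.00265 |
| | 4 | ≥1.02885 | ≤8.5755 | ≤1.9084 | ≥1.0514 | ≤1.02378 | ≥0 |
| | 5 | ≤1.01871 | ≥8.7469 | ≥2.5832 | ≤1.0185 | ≥1.04048 | ≤0.00248 |
| | 6 | ≥1.05729 | ≤8.1203 | ≤1.2920 | ≥1.094 | ≤1.00250 | ≥0 |
| | 7 | ≤0.94771 | ≥10.106 | ≥4.55 | | | |
| Cd | 1 | ≤1.04364 | ≥7.5 | ≥3.4949 | ≤0.9864 | ≥1.02136 | ≤0.00092 |
| | 2 | ≥0.99724 | ≤8.2141 | ≤0.72 | | | |

For each metal the last row puts $G_n$ outside its allowed range, which proves Eq. (9).

*The unstable motion.* Represent lateral vectors by complex numbers. Give the top-layer atom at $\mathbf x$ the lateral velocity $e^{i\mathbf K\cdot\mathbf x}$, where $\mathbf K$ is a corner of the surface Brillouin zone, and hold all other layers fixed. The three sublattices of the top layer then move at 120° to one another.

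At a site with lateral position $\mathbf y$, the motion of the other atoms produces a $\dot\rho$ equal to the real part of a sum

$$\sum_{\mathbf x}\varphi(|\mathbf x-\mathbf y|)\,\overline{(\mathbf x-\mathbf y)}\,e^{i\mathbf K\cdot\mathbf x},$$

with $\varphi$ real. A top-layer atom's own motion contributes nothing to its $\dot\rho$, by threefold symmetry.

Let $\omega=e^{2\pi i/3}$. Rotation through 120° about $\mathbf y$ multiplies the sum by $\omega^{-1}\chi$. Here $\chi=1$ for top-layer positions, and $\chi=\omega$ or $\omega^{-1}$ for the two kinds of hollow site. The sum vanishes unless $\chi=\omega$.

Replacing $\mathbf K$ by $-\mathbf K$ exchanges the values of $\chi$ at the two kinds of hollow site. We can therefore arrange that $\dot\rho=0$ throughout layers 1 and 2. In the deeper layers $\sum\dot\rho^2\le k^2\eta^2$ per top-layer atom, so the last term of Eq. (3) is below $2\times10^{-6}$ per top-layer atom.

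Let $Q$ be the whole of Eq. (3) per top-layer atom. A nearest-neighbour bond within the top layer has $v_\parallel^2+v_\perp^2=3$, and the two terms are equal on averaging over the sublattices. There are three such bonds per atom, giving

$$Q_\parallel=\frac92\,W(a)\Big[\alpha\tau(a)-\ell_1+\frac{\ell_1-\tau(a)}{ka}\Big].\tag{10}$$

Longer bonds within the layer have $S+T<0$ and can be dropped. The bracket decreases with both $\ell_1$ and $a$. Equation (9) therefore gives

$$Q_\parallel<-0.0317\ \ ({\rm Zn}),\qquad Q_\parallel<-0.029\ \ ({\rm Cd}).$$

A bond to a lower layer, with length $r_j$, lateral extent $s_j$ and depth $z_j$, contributes $T_j+(S_j-T_j)s_j^2/2r_j^2$.

Bonds to layers $n\ge3$ have $T_j>0$ and $S_j<0$. This follows from $\ell_{1n}>0.98>\alpha\tau(1.61)$ for Zn, and $\ell_{1n}>0.93>\alpha\tau(1.61)$ for Cd. Normal force balance on the top atom, $\sum T_jz_j=0$, then implies

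$$h_1\sum_jT_j=\sum_{z_j>h_1}T_j(h_1-z_j)\le0.$$

Bonds to layer 2 other than the three shortest also have $T_j>0>S_j$, since Eq. (8) gives $\ell_{12}>0.99$. Writing $U=S-T$ and $r=r_1$, the total contribution of the bonds to lower layers is thus at most

$$Q_\perp=\frac{a^2}{2r^2}U(r)+\frac{2a^2}{r'^2}U(r')+\frac{7a^2}{r''^2}U(r'').\tag{11}$$

The last two terms are negative. In the first,

$$U(r)=W(r)\Big[\epsilon\tau(r)+\Delta\Big(1+\frac1{kr}\Big)\Big],\qquad\Delta=\tau(r)-F(r)+\theta_1 .$$

Three cases remain.

- **Cd.** Equations (7) and (9) give $G_1<3.544$, so $r>0.9849$. Throughout the allowed range $\Delta<0.0043$. The first term of Eq. (11) is below 0.016, and $Q<-0.012$.
- **Zn, $r>1$.** Now $\rho_1<7.31$, so $Q_\parallel<-0.056$. Since $\Delta<0.0062$, the first term is below 0.034, and $Q<-0.02$.
- **Zn, $r\le1$.** Here $G_1<3.2034$, so $r>0.9948$. On this interval $\Delta<0.0038$ and $\ell_{12}>1.0488$. The first term is below 0.0342, and the other two are below $-0.00298$ and $-0.00057$. Including the density term, $Q<-0.0009$.

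So $Q<0$ in every case. If the motion is confined to a disc of radius $L$, Eq. (3) equals $Q$ times the number of moving atoms, plus $O(L)$. It is negative for large $L$, which proves the first statement of Theorem 2.

If the second statement failed, local minima would contain copies of half-crystals with $R\to\infty$ and $\delta\to0$. The allowed values of $a$, the gaps and the stacking sequence form a compact set under layer-by-layer convergence. A subsequence would therefore approach a single half-crystal. That half-crystal would have zero forces and $\ddot E\ge0$ for every finite motion, contradicting the first statement.

### Large clusters

**Theorem 3.** *No sequence of global minima of $\mathrm{Zn}_N$ or $\mathrm{Cd}_N$ approaches either of the following:*

*(a) a crystal in family 1 or 2, other than the equilibrium hcp or fcc crystal;*

*(b) a half-crystal obeying Eq. (6) whose interior tends to any crystal in family 1.*

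In case (a), cut out a cube of side $L$ and reassemble its atoms far away as the equilibrium crystal of the same stacking. The strain energy released is of order $L^3$, whereas the new surfaces cost $O(L^2)$. For large $L$ this lowers the energy of all late members of the sequence, which is impossible.

In case (b), the same argument forces the interior to be an equilibrium crystal, so $a\in I$. Theorem 2 and the bound on $M$ from Sec. II B then give a contradiction. This completes the proof.

These two alternatives are what I mean by the usual forms at large size. Mackay icosahedra and Ino or Marks decahedra consist of strained fcc units, with $a/r\approx1.05$ in the former and distortions of about 2% in the latter. They fall under (a), which is a rigorous version of the familiar strain argument [15,16]. Truncated octahedra, cuboctahedra and hcp polyhedra with basal faces fall under (b).

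Part (b) is the new obstruction, since it removes the forms that normally win at large size. Theorem 2 shows that, once their facets are large and unstrained, they are not even local minima.

## IV. CONCLUSION

The absence of the usual forms from the zinc and cadmium global minima, previously supported by searches up to $N=147$, has been proved for all sufficiently large $N$. In particular, a series of smoothly strained Marks decahedra cannot supply global minima indefinitely. If an hcp interior eventually appears, as anticipated in Ref. [5], it cannot be bounded by large unreconstructed basal facets.

A nearest-neighbour estimate, which is not needed for the proofs, shows why these two metals are special. In the bulk $\ell\approx\tau$, so Eq. (2) makes the in-plane stiffness of a facet negative once $\rho_1/\rho_{\rm bulk}<\alpha^{-2}$. This requires a density deficit of only 10% for Zn and 4% for Cd.

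Contracting the first gap cannot remove the deficit, because it overloads the second layer and starts the alternation seen in Table IV. Ordinarily the embedding term would still resist lateral motion. The motion used above escapes it by leaving the densities of the top two layers unchanged to first order.

Several limits should be stated. I have not lowered any tabulated energy, and Theorem 1 is too coarse to rank isomers. The size beyond which Theorem 3 takes effect is not explicit, so intermediate sizes remain open. The argument also does not identify the surface that replaces the flat facet, although the unstable motion suggests $\sqrt3\times\sqrt3$ patterns as starting points for a search. Finally, the results concern the two model potentials, and make no prediction about real zinc or cadmium surfaces.
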